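\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\CP}{{\bf CP}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
{\Large \bf Geometry/Landau-Ginzburg correspondence\\[2mm]
in topological modular forms}
\end{center}

\bigskip

\begin{abstract}
The elliptic genus of a degree $k$ hypersurface in $\CP^{N-1}$ is known to agree with that of a Landau-Ginzburg (LG) orbifold when the symmetry inserted in the trace is non-trivial and free of anomaly. This is an equality of complex-valued functions. We lift it to genuinely equivariant topological modular forms, with no prime inverted. If $n$ divides $N-k$, the $\Z_n$-equivariant classes of the hypersurface and of the orbifold differ by exactly $(N-k)/n$ free $\Z_n$-orbits of massive vacua. For $k=N$ they are the same topological Jacobi form. A formula of the same type holds between any two phases of an abelian linear sigma model with compact vacuum sets. We give examples in which it detects torsion that the numerical genera cannot see.

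For spin hypersurfaces of real dimension $8j+2$, whose $\hat A$ elliptic genus vanishes, we also prove that the mod 2 elliptic genus is the LG sum taken over one half of the sectors.
\end{abstract}

\newpage

\section{Introduction}

A Calabi-Yau hypersurface and the Landau-Ginzburg (LG) orbifold of its defining polynomial are two phases of one gauged linear sigma model \cite{Wa}, and so they should have the same elliptic genus \cite{Wb,KYY}. Eguchi and Jinzenji \cite{EJ} asked what remains of this for the Fermat hypersurface $M_N^k$ of arbitrary degree $k$ in $\CP^{N-1}$. They found that the Euler number is reproduced after $N-k$ massive vacua are added. They also found that the elliptic genera of the signature and of $\hat A$ are reproduced without such a term when $N$ and $k$ are even, and proved this in low degrees. They conjectured that the correspondence is a property of spin manifolds.

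The numerical question is now well understood. Ma and Zhou \cite{MZ} obtained formulas of LG type from the residue theorem. Gorbounov and Ochanine \cite{GO} treated the level $n$ genus of complete intersections whose first Chern class is divisible by $n$, and weighted projective spaces are considered in \cite{GZ}. Residue formulas for gauge theories were derived in \cite{BEHT}, and the behavior of the genus under a change of phase was studied by Libgober \cite{Lib} and Liu \cite{Liu}. All of these results compare functions with complex values and are blind to torsion. For instance $M_N^k$ is also spin when $N$ and $k$ are both odd, and there the level 2 formulas only say that $0=0$.

A supersymmetric theory in two dimensions is expected to define a finer invariant, a class in topological modular forms (TMF) \cite{ST}. The equivariant version of TMF has been constructed \cite{Lurie,GM,GLP}. Lin and Yamashita \cite{LY} used it to refine the elliptic genus of a Calabi-Yau manifold to a topological Jacobi form \cite{BM}. On the other side of the correspondence, Ooguri and Yamashita \cite{OY} have attached TMF classes to Gepner models with integral $\hat c$, assuming some work in progress, in order to study their symmetries.

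In this article we prove the correspondence at this level, both with and without the Calabi-Yau condition. Let $n$ divide $N-k$. We define classes $\cE(M_N^k)$ and $\cZ_{LG}$ in $\Z_n$-equivariant TMF, the first from the tangent bundle and the second from the gradient of the polynomial, and show that
\be
\cE(M_N^k)=\cZ_{LG}+\frac{N-k}{n}\,[\Z_n].
\label{main}\ee
Here $[\Z_n]$ is the class of $n$ points permuted freely by the symmetry. When $k=N$ the group may be enlarged to $U(1)$ and we obtain $\cE(M_N^N)=\cZ_{LG}$ as topological Jacobi forms. The results of \cite{EJ} are values of the single equation (\ref{main}) over $\C$. A free orbit contributes $n$ at the identity and nothing elsewhere, which explains why the massive vacua appear in the Euler number but not in the signature.

We actually compare any two phases of a linear sigma model whose gauge group is a torus of any rank and whose vacuum sets are compact (Theorem 1). Geometric, orbifold and hybrid phases are treated alike. Equation (\ref{main}) and its analogue for weighted complete intersections are the case of rank one (Theorem 2). These statements are strictly stronger than their complexifications. For example, the LG orbifold of $X_1^3+X_2^3+X_3^3$ has vanishing elliptic genus, but its class turns out to be a non-zero element of order 2.

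The residue theorem is replaced by a homotopy. We regard Witten's vacuum equations as an equivariant map and take its stable homotopy class, as Bauer and Furuta did for the monopole equations \cite{BF}. We then let the Fayet-Iliopoulos parameter depend on $|\sigma|$, imitating its running on the Coulomb branch \cite{Wa}. The two phases differ by solutions with $\sigma\ne0$, on which the symmetry acts freely.

Finally we give an explicit torsion formula in every dimension $8j+2$ (Theorem 3). For odd $k$ and $N\equiv3$ mod 4 the terms of the LG sum for $\hat A$ cancel in pairs. Keeping one term from each pair gives, modulo 2, the mod 2 elliptic genus of Ochanine \cite{Och}. The proof of this formula does not use TMF.

\section{Equivariant topological modular forms}

Let us first fix our notation. For a compact Lie group $G$, a finite $G$-complex $X$ and a virtual $G$-bundle $\xi$, we denote by $\TMF_G(X;\xi)$ the degree zero cohomology of the Thom spectrum $X^{-\xi}$. We omit $X$ when it is a point. An integer in $\xi$ means a trivial complex bundle, and products are tensor products. A bundle $F$ has an Euler class $e(F)\in\TMF_G(X;F)$. A closed $G$-manifold has a push-forward
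$$p_!:\TMF_G(X;\xi+TX)\to\TMF_G(\xi),$$
which for an orbit is called the transfer. We let $\delta\in\TMF_{U(1)}(-\R)$ be $p_!(1)$ for the free orbit of $U(1)$. For standard equivariant stable homotopy theory we refer to \cite{LMS}.

We use the following known results.
\begin{itemize}
\item[(a)] TMF is a global ring spectrum for compact abelian Lie groups \cite{GM,GLP}. It extends to all $G$ by right induction \cite{Sch}, so that multiplying $X$ by the universal space for abelian subgroups does not change its cohomology. In particular it receives equivariant stable homotopy classes and has products and pull-backs along homomorphisms. If a normal subgroup $G'$ acts freely, then $\TMF_{G/G'}(X/G';\xi)\cong\TMF_G(X;\xi)$.
\item[(b)] Let $E$ be the universal oriented elliptic curve and put $E_A={\rm Hom}(\hat A,E)$ for abelian $A$. The $A$-equivariant theory of a point twisted by $\xi$ is given by the sections of an invertible sheaf $\cL(\xi)$ on $E_A$. This sheaf is multiplicative in $\xi$ and compatible with pull-backs. For the basic character of $U(1)$ it is the sheaf of the divisor $0\subset E$, and the Euler class is its canonical section \cite{GM,GLP}.
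\item[(c)] The direct image of $\cO_E$ on the base is free on $1$ and $\delta$ (\cite{GM}, Theorem 1.1).
\item[(d)] $\pi_{-1}\TMF=\pi_{-2}\TMF=\pi_{-3}\TMF=0$, and $\pi_0\TMF$ is a subring of $\Z[j]$, where $j$ is the modular invariant \cite{Bauer,BR}.
\end{itemize}

\bigskip

{\large \bf Gauging}\\

Let $T=U(1)^r$ and let $\delta_1,\dots,\delta_r$ be the classes $\delta$ of its factors. By base change (c) holds over every $E_A$. Hence, by induction on cells, the $T\times B$-equivariant cohomology of a finite $B$-spectrum is free over its $B$-equivariant cohomology on the square-free monomials in the $\delta_j$. Here $B$ is any compact abelian group. We define gauging by
\be
\int_T\alpha=\mbox{coefficient of }\delta_1\cdots\delta_r\mbox{ in }\alpha .
\ee
It is linear over the $B$-equivariant theory, and commutes with stable $B$-maps and with changes of $B$. It is an elementary version of the transfer along $T\to1$ used in \cite{LY,LTY}. Taking $B$ trivial and using (d) we also see that
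\be
\TMF_T(0)\longrightarrow\pi_0\TMF\quad\mbox{is bijective for }r\le3.
\label{rank3}\ee

The pull-back of $\delta$ by the multiplication $U(1)^2\to U(1)$ has the form $a+b_1\delta_1+b_2\delta_2+b_{12}\delta_1\delta_2$. Here $b_{12}\in\pi_{-1}\TMF=0$, and restriction to the two factors gives $b_1=b_2=1$. Therefore $\ell^*\delta$ is additive in the character $\ell$ modulo $\pi_1\TMF$.

Next let $\pi:Y\to X$ be a $B$-equivariant principal $T$-bundle. By (a) we may compute $\int_T\pi_!(1)$ after pulling back to $Y$, on which a second copy $T'$ of the torus acts. There the bundle becomes $Y\times T$, with $(t,t')$ acting on the fiber by $t/t'$. Thus $\pi_!(1)$ becomes $\prod_j(\delta_j-\delta_j'+a_j)$ with $a_j\in\pi_1\TMF$. We have shown

\begin{lem}
For a character $\ell=(\ell_1,\dots,\ell_r)$ of $T$ we have $\ell^*\delta\equiv\sum_j\ell_j\delta_j$ modulo $\pi_1\TMF$. For a principal $T$-bundle $\pi$ we have $\int_T\pi_!(1)=1$.
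\end{lem}

{\large \bf Anomaly cancellation}\\

We call a virtual complex representation anomaly free if its dimension is zero and the signed sum of the squares of its weights vanishes as a quadratic form. We consider groups
\be
G=\Big\{(g_1,g_2,\dots;b)\in\prod_iU(a_i)\times B\ \Big|\ \det g_i=\chi_i(b)\Big\},
\label{groups}\ee
where $a_i\ge1$, $B$ is a torus of rank at most 3, and the $\chi_i$ are characters of $B$. In Appendix A we prove

\begin{lem}
If $G$ has the form (\ref{groups}) and $\xi$ is anomaly free, the restriction $\TMF_G(\xi)\to\pi_0\TMF$ is bijective.
\end{lem}

The preimage $t_\xi$ of $1$ will be called the Thom class. By uniqueness it is multiplicative in $\xi$, hence invertible, and is preserved by homomorphisms between such groups. This is a special case of the equivariant sigma orientation discussed in \cite{LY}. We include a proof so that we depend only on (a)--(d).

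Now fix an integer $n\ge0$. Let $y$ be the basic character of a circle $U(1)_y$, and let
$$R=\{y^n=1\}\subset U(1)_y .$$
Thus $R=\Z_n$ for $n\ge1$ and $R=U(1)_y$ for $n=0$. Consider
$$G_{m,c}=\{(g;K,y)\in U(m)\times U(1)^2\ |\ \det g=K^ny^{-c}\}$$
with its $m$-dimensional representation $V$, and put
\be
\xi_{m,c}=(m-2c-V)(y-1)+(K-1)(y^n-1).
\ee
If $\kappa,z$ are the weights of $K,y$, the quadratic form of $\xi_{m,c}$ is
$$(m-2c)z^2-\big(mz^2+2z(n\kappa-cz)\big)+2n\kappa z=0 .$$
We denote its Thom class by $t_{m,c}$. The last term of $\xi_{m,c}$ disappears when $y$ is restricted to $R$. Our invariants lie in
\be
J_{d,n}=\TMF_R\big(d(y-1)\big).
\ee
The group $J_{d,0}$ is the group $\pi_{2d}{\rm TJF}_d$ of topological Jacobi forms. For $n\ge1$ we write $[\Z_n]\in J_{d,n}$ for the transfer of $1$ from the trivial group. Its restriction to the trivial group is $n$.

\section{Landau-Ginzburg models}

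We start from a general abelian linear sigma model. Its fields $\phi_1,\dots,\phi_m$ span a representation $V$ of $T\times U(1)_y$. The field $\phi_i$ has gauge charge $Q_i\in\Z^r$ and transforms by $y^{-c_i}$ with $c_i\in\Z$. The superpotential $W$ is a $T$-invariant polynomial transforming by $y^{-1}$. We assume that
\begin{itemize}
\item[(i)] $\sum_iQ_i=n\kappa$ for some $\kappa\in\Z^r$ (with $\kappa=0$ if $n=0$);
\item[(ii)] the moment map $\mu=\sum_iQ_i|\phi_i|^2$ is proper on the set $dW=0$.
\end{itemize}
Put $c=\sum c_i$ and $d=m-r-2c$. By (i) we have a homomorphism $T\times U(1)_y\to G_{m,c}$, along which we pull back $t_{m,c}$. We call $\zeta\in\R^r$ generic if it lies in no proper subspace spanned by a subset of the $Q_i$.

Let us introduce the equivariant map
\be
\Phi_\zeta:V\oplus\C^ry\to Vy\oplus\R^r,\qquad
\Phi_\zeta(\phi,\sigma)=\Big(\overline{\partial_iW}+(Q_i\cdot\sigma)\phi_i,\ \ \mu(\phi)-\zeta\Big).
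\ee
Gauge invariance gives $\sum_i(Q_i\cdot\sigma)\phi_i\partial_iW=0$, so the two vectors added in the first entry are orthogonal. The zeros of $\Phi_\zeta$ are therefore the classical vacua of \cite{Wa},
\be
dW=0,\qquad(Q_i\cdot\sigma)\phi_i=0,\qquad\mu(\phi)=\zeta .
\label{vac}\ee
For generic $\zeta$ these equations force $\sigma=0$, and the vacuum set is compact by (ii).

We recall the Pontryagin-Thom construction. Let $U,U'$ be representations and $O\subset U$ an invariant open set. An equivariant map $\Phi:O\to U'$ with compact zero set defines a stable class $[\Phi]:S^U\to S^{U'}$, which lifts to $O_+\wedge S^{U'}$. This class depends only on the germ along the zero set. It is additive over disjoint compact pieces of that set, and it is unchanged by homotopies with compact zero set.

Thus $[\Phi_\zeta]$ has degree $(V-r)(y-1)-\R^r$. We fix the orientation of the last summand once and for all. For $y=1$, $W=0$, the $Q_i$ the standard basis and $\zeta$ in the positive orthant, the vacuum set is one free orbit, and we require that its class be $\delta_1\cdots\delta_r$. We now define the class of the phase $\zeta$ by
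\be
\cZ_\zeta=\int_Tt_{m,c}\,[\Phi_\zeta]\ \in\ J_{d,n}.
\label{Zdef}\ee

\bigskip

{\large \bf Landau-Ginzburg phase}\\

Take $r=1$ and $W=PF(X_1,\dots,X_N)$, where $F$ is quasi-homogeneous of degree $k$ for positive weights $w_i$ and has no critical point outside the origin. The $X_i$ have gauge charges $w_i$ and are neutral under $U(1)_y$. They span a representation $V_X$. The field $P$ has charge $-k$ and transforms by $y^{-1}$. Condition (i) says that $n$ divides $\sum w_i-k$, and $d=N-2$.

For $\zeta<0$ the vacua lie on the orbit $X=0$, $k|P|^2=-\zeta$. Its stabilizer is
$$\Gamma=\{(t,y)\in T\times R\ |\ t^ky=1\},$$
an extension of $R$ by the orbifold group $\Z_k$. Near this orbit we multiply by $\epsilon\in[0,1]$ the terms $w_i\sigma X_i$ and $\bar F$ in $\Phi_\zeta$, and also the part of $\mu$ which contains $X$. By Euler's identity a zero of the deformed map satisfies $\sigma(k^2|P|^2+\epsilon^2\sum w_i^2|X_i|^2)=0$, so no new zeros appear. At $\epsilon=0$ the variables $\sigma$ and $|P|$ are non-degenerate and drop out. We are left with
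\be
\cZ_{\zeta<0}=\cZ_{LG}:=\int_T{\rm tr}_\Gamma^{T\times R}\Big(t_{N+1,1}\,\big[\,\overline{\partial F}:V_X\to V_Xy\,\big]\Big).
\label{LG}\ee
This is the class of the gradient of $F$ with its $\Z_k$ symmetry gauged.

\bigskip

{\large \bf Euler number and signature}\\

Let us check that (\ref{LG}) refines the usual orbifold sum. We pass to the curve $E=\C/(\Z+\Z\tau)$ and trivialize the sheaves in (b) on the universal cover, so that the Euler class of a weight $\ell$ is $\theta_1(\ell|\tau)$. A class in $J_{d,n}$ then has a value at each real $z$ with $nz\in\Z$. A Thom class becomes an entire periodic function equal to $1$ at the origin, hence the constant $1$. The trivialization of $(K-1)(y^n-1)$ also contributes $1$, since $\theta_1(v+1)=-\theta_1(v)$.

At fixed $z$ the transfer in (\ref{LG}) is the boundary map of
$$0\to\cO\to\cO(D)\to\cO(D)|_D\to0,\qquad D=\Big\{u_{ab}=\frac{-z+b+a\tau}{k}\ \Big|\ 0\le a,b<k\Big\},$$
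and $\int_T$ is a linear form on $H^1(E,\cO)$. By Serre duality their composite is a multiple of the sum of residues. The trivialization of $\cO(D)|_D$ is pulled back by $u\mapsto ku+z$, so all the points have the same weight. This weight is $1/k$, because $\int_T{\rm tr}(1)=k$ by Lemma 1.

The gradient map carries $e(V_X)$ to $e(V_Xy)$, so its class is the ratio of these. Moreover we have used the triviality on $\Gamma$ of the character of $P$, whose weight at $u_{ab}$ is $-a\tau-b$. This brings in the factor of automorphy $\theta_1(z-a\tau-b)/\theta_1(z)$ divided by its value at $z=0$, which is $e^{2\pi iaz}$. Altogether
\be
\cZ_{LG}(z)=\frac1k\sum_{a,b=0}^{k-1}e^{2\pi iaz}\prod_{i=1}^N\frac{\theta_1(w_iu_{ab}+z|\tau)}{\theta_1(w_iu_{ab}|\tau)},
\label{LGsum}\ee
where an indeterminate term is understood as a limit in $z$. For $w_i=1$ and $z=-\gamma$ this is the sum of \cite{EJ}. The phases are $1$ for the Euler number and $(-1)^a$ for the signature, as chosen there. The $\hat A$ genus corresponds to another point of order 2 and is obtained by a modular transformation.

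\section{Geometrical computation}

We next define an invariant of manifolds which makes no reference to a linear sigma model. Let $M$ be a closed almost complex manifold of complex dimension $d\ge1$, with a line bundle $K$ and an isomorphism $\det TM\cong K^n$. For $n=2$ this is a spin structure. By (a), applied to the frame bundle, $t_{d,0}$ defines a unit in $\TMF_R(M;(d-TM)(y-1))$. We put
\be
\cE(M)=p_!\big(t_{d,0}\;e(TM\otimes y)\big)\in J_{d,n}.
\label{Edef}\ee
For $n=0$ this is the construction of Lin and Yamashita \cite{LY}. At $y=1$ the Thom class is $1$ by Lemma 2, so $\cE(M)$ restricts to the Euler number of $M$. Over $\C$ the Euler class is $\prod\theta_1(x_j+z)$ and the push-forward supplies $\prod x_j/\theta_1(x_j)$, where the $x_j$ are the Chern roots. Hence
\be
\cE(M)(z)=\int_M\prod_{j=1}^dx_j\frac{\theta_1(x_j+z|\tau)}{\theta_1(x_j|\tau)}
\ee
is the ordinary elliptic genus. (A rescaling of the $x_j$ inside the theta functions does not affect the term of degree $d$.)

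Now consider a model with $W=\sum_{j=1}^sP_jF_j(X)$, where the $X_i$ are neutral under $U(1)_y$ and the $P_j$ transform by $y^{-1}$. We call a generic $\zeta$ a geometric phase if the vacuum set is
$$\tilde M=\{P=0,\ F_j(X)=0,\ \mu=\zeta\},$$
the torus acts freely on it, and the $dF_j$ are independent along it. Then $M=\tilde M/T$ is a complete intersection of dimension $d=m-r-2s$, which we take to be positive. Let $\cN$ be its normal bundle. Along $\tilde M$ we have
\be
V=\C^r\oplus TM\oplus\cN\oplus\bar\cN y^{-1},
\label{split}\ee
where $\C^r$ consists of the directions of the complexified gauge orbit. Taking determinants gives the adjunction isomorphism $\det TM\cong K^n$.

The derivative of $\Phi_\zeta$ along $\tilde M$ is block diagonal. Its kernel is $T\tilde M=i\R^r\oplus TM$. It maps $\R^r\subset\C^r$ to $\R^r$ by a positive definite matrix, and maps the $\sigma$ directions identically to $\C^ry\subset Vy$. Up to a positive definite factor the remaining block is the complex conjugation
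$$C:\cN\oplus\bar\cN y^{-1}\longrightarrow\bar\cN\oplus\cN y .$$
The cokernel is $TM\otimes y$. We deform $\Phi_\zeta$ to its linearization on a tubular neighborhood, and the positive definite factors to the identity. With $\pi:\tilde M\to M$ the projection, this gives
\be
[\Phi_\zeta]=p_!\,\pi_!\,\pi^*\big([C]\;e(TM\otimes y)\big).
\label{excess}\ee

It remains to compare the two Thom classes. The splitting (\ref{split}) reduces the structure group from $G_{m,s}$ to
$$\{(g,h;K,\lambda,y)\in U(d)\times U(s)\times U(1)^3\ |\ \det g=K^n,\ \det h=\lambda\}$$
by means of $1_r\oplus g\oplus h\oplus\bar hy^{-1}$. (If $s=0$ we omit $h$ and $\lambda$.) This group has the form (\ref{groups}). The classes $t_{m,s}[C]$ and $t_{d,0}$ are both defined for it and have the same degree. Both restrict to $1$, since $C$ has determinant $(-1)^{2s}$. By Lemma 2 they are equal.

We substitute (\ref{excess}) into (\ref{Zdef}) and use the projection formula together with $\int_T\pi_!(1)=1$. We obtain

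\begin{lem}
In a geometric phase $\cZ_\zeta=\cE(M)$.
\end{lem}

When $T$ acts on $\tilde M$ with finite stabilizers, we take $\cZ_\zeta$ as the definition of the class of the orbifold $M$.

\section{Massive vacua}

Let $\chi_\zeta\in\pi_0\TMF$ be the restriction of $\cZ_\zeta$ to $y=1$. It is the Witten index of the phase, and we first show that it is an integer. At $y=1$ the Thom class is $1$. The class $[\Phi_\zeta]$ lifts to the $r$-th equivariant stable homotopy group of an open set on which $T$ has finite stabilizers. By the tom Dieck splitting this group is generated by transfers from orbits $T/A$ with $A$ finite. Such a transfer is $\pm\prod_i(\ell^{(i)})^*\delta$, where the $\ell^{(i)}$ form a basis of the characters of $T/A$. By Lemma 1 its gauging is $\pm\det(\ell^{(i)}_j)$, because a monomial which misses some $\delta_j$ is killed by $\int_T$. Hence $\chi_\zeta\in\Z$.

Now let $\zeta_0,\zeta_1$ be generic. We choose a path $\zeta(\rho)$, $\rho\ge0$, equal to $\zeta_0$ for $\rho\le1$ and to $\zeta_1$ for $\rho\ge2$. We let it avoid the finitely many subspaces of codimension at least 2 spanned by subsets of the $Q_i$. Consider
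\be
\Psi(\phi,\sigma)=\Phi_{\zeta(|\sigma|)}(\phi,\sigma).
\ee
Replacing $|\sigma|$ by $|\sigma|+\epsilon$, $0\le\epsilon\le2$, gives an equivariant homotopy from $\Psi$ to $\Phi_{\zeta_1}$. Its zeros satisfy $|\sigma|\le2$ because $\zeta_1$ is generic, and $\phi$ stays bounded by (ii). The zeros of $\Psi$ itself lie either at $\sigma=0$, near which $\Psi=\Phi_{\zeta_0}$, or in $1<|\sigma|<2$. Therefore
\be
[\Phi_{\zeta_1}]=[\Phi_{\zeta_0}]+[\Psi|_{\sigma\ne0}].
\label{cross}\ee

Take a zero with $\sigma\ne0$. By (\ref{vac}) the charges $Q_i$ with $\phi_i\ne0$ annihilate $\sigma$, and their span contains $\zeta(|\sigma|)$. By our choice of path this span is a hyperplane. Thus $\sigma$ lies on one of finitely many complex lines in $\C^ry$. We surround the punctured lines by disjoint invariant open cones, each of which retracts equivariantly onto the unit circle $S^1$ of $y$. The last term of (\ref{cross}) then lifts to the equivariant homology of a disjoint union of such circles.

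Since $T$ acts trivially on $S^1$, we may multiply this lift by $t_{m,c}$ and gauge it. It follows that $\cZ_{\zeta_1}-\cZ_{\zeta_0}$ lies in the image of
\be
\pi_0^R\big(S^1_+\wedge S^{d(y-1)}\wedge\TMF\big)\longrightarrow J_{d,n}.
\label{image}\ee
The group $R$ acts freely on $S^1$. If $n=0$, the source of (\ref{image}) is $\pi_{-1}\TMF=0$ by the Wirthm\"uller isomorphism. If $n\ge1$, the circle has one free $0$-cell and one free $1$-cell, which contribute $\pi_0\TMF$ and $\pi_{-1}\TMF=0$. The difference is then $\nu[\Z_n]$ for some $\nu\in\pi_0\TMF$. Restricting to $y=1$ we find $n\nu=\chi_{\zeta_1}-\chi_{\zeta_0}$. Since $\pi_0\TMF\subset\Z[j]$, the element $\nu$ is an integer. We have thus proved

\begin{theorem}
Let an abelian linear sigma model satisfy (i) and (ii), and let $\zeta_0,\zeta_1$ be generic. If $n=0$, then $\cZ_{\zeta_1}=\cZ_{\zeta_0}$ as topological Jacobi forms. If $n\ge1$, then $n$ divides the integer $\chi_{\zeta_1}-\chi_{\zeta_0}$, and in $J_{d,n}$
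\be
\cZ_{\zeta_1}=\cZ_{\zeta_0}+\frac{\chi_{\zeta_1}-\chi_{\zeta_0}}{n}\,[\Z_n].
\ee
\end{theorem}

For $r=1$ the number of massive vacua can be read off from (\ref{cross}). Suppose that all $Q_i\ne0$, take $\zeta_0<0<\zeta_1$ with a path crossing $0$ once and transversally, and set $y=1$. For $\sigma\ne0$ the zeros of $\Psi$ form the circle $\phi=0$, $\zeta(|\sigma|)=0$. This remains true while $W$ and $\mu$ are scaled to zero. Up to a universal sign, $[\Psi|_{\sigma\ne0}]$ is therefore the push-forward from this circle of $\prod_iQ_i^*\omega$. Here $\omega\in\TMF_{U(1)}(S^1;0)$ is the class of the family of maps $\phi\mapsto\sigma\phi$ on the basic character.

We write $\omega=1+\iota(a+b\delta)$, where $\iota$ generates the reduced cohomology of $S^1$ and $a,b\in\pi_*\TMF$. Since $\iota^2=0$, Lemma 1 gives $\chi_{\zeta_1}-\chi_{\zeta_0}=\pm b\sum_iQ_i$. The constant $\pm b$ does not depend on the model. For one field of charge $1$ and $W=0$ we have $\chi_{\zeta_1}=1$ and $\chi_{\zeta_0}=0$, so the constant is $1$.

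For a quasi-smooth weighted complete intersection the set $dW=0$ lies in $\{X=0\}\cup\{P=0\}$, so that (ii) holds. Using Lemma 3 and (\ref{LG}) we arrive at

\begin{theorem}
Let $M$ be a quasi-smooth complete intersection of positive dimension and degrees $k_1,\dots,k_s$ in the weighted projective space with weights $w_1,\dots,w_N$. Suppose that $n\ge1$ divides $\sum w_i-\sum k_j$. Then
\be
\cZ_{\zeta>0}=\cZ_{\zeta<0}+\frac{\sum w_i-\sum k_j}{n}\,[\Z_n].
\ee
If $\sum w_i=\sum k_j$, the equality $\cZ_{\zeta>0}=\cZ_{\zeta<0}$ holds also for $n=0$. The left-hand side is $\cE(M)$ if $M$ has no orbifold points, and $\cZ_{\zeta<0}=\cZ_{LG}$ if $s=1$. In particular (\ref{main}) holds for every smooth hypersurface of degree $k$ in $\CP^{N-1}$, $N\ge3$.
\end{theorem}

\bigskip

{\large \bf Torsion}\\

Let us show that Theorem 2 says more than its complexification. For an elliptic curve with its invariant framing and trivial $K$, the Thom class in (\ref{Edef}) is $1$. Since $p_!(1)$ is the square of the Hopf class $\eta$, we get $\cE=\eta^2e(y)$. The three polynomials
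$$X_1^3+X_2^3+X_3^3,\qquad X_1^4+X_2^4+X_3^2,\qquad X_1^6+X_2^3+X_3^2$$
therefore have $\cZ_{LG}=\eta^2e(y)$ in $J_{1,0}$, while (\ref{LGsum}) vanishes identically.

Next take $n=2$ and a spin curve of genus $g$. The class (\ref{Edef}) depends only on its Pontryagin-Thom class in $\pi_0$ of the Thom spectrum of $-K^2$ over $\CP^\infty$. The $0$-cell of this spectrum is attached trivially to the $(-2)$-cell because $w_2(K^2)=0$. The group is thus $\Z\oplus\Z_2$. It is generated by $\CP^1$ and the framed torus, and is detected by $1-g$ and by the Arf invariant $h^0(K^{-1})$ mod 2 \cite{At}. Theorem 2 for two fields of charge $1$ and $W=0$ gives $\cE(\CP^1)=[\Z_2]$.

A plane curve of odd degree $k$ has $1-g=k(3-k)/2$ and $h^0(K^{-1})=(k^2-1)/8$. For $X_1^k+X_2^k+X_3^k$ we conclude that
\be
\cZ_{LG}=\frac{(k-1)(3-k)}{2}\,[\Z_2]+\frac{k^2-1}{8}\,\eta^2e(y)\qquad\mbox{in }J_{1,2}.
\ee

We still have to see that $\eta^2e(y)\ne0$ in $J_{1,2}$, and hence in $J_{1,0}$. We restrict to the complement of the zero section in $E_{\Z_2}$, where $e(y)$ is invertible. In the descent spectral sequence $\eta$ is represented by the 1-cocycle which assigns to a change of Weierstrass coordinates $Y\mapsto Y+sX+t$ its parameter $s$ \cite{Bauer}. Take the curve $Y^2+XY=X^3+1$ over ${\bf F}_2$ with its point $(0,1)$ of order 2. The inversion $Y\mapsto Y+X$ fixes this point and has $s=1$. The cocycle therefore pulls back to the generator of $H^1(\Z_2;{\bf F}_2)$, whose square is non-zero. No differential can hit filtration 2 since the homotopy sheaves are even. Thus $\eta^2e(y)\ne0$.

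\section{Mod 2 $\hat A$ genus}

We now make a torsion invariant explicit in higher dimensions. Let $k$ be odd and $N\equiv3$ mod 4. Then $M=M_N^k$ has real dimension $2d\equiv2$ mod 8, and $\cO((k-N)/2)$ defines a spin structure. The Dirac operator coupled to a real bundle has an index ${\rm ind}_2\in\Z_2$, and we put
\be
\hat A_2({\cal L}M)=q^{-d/8}\,{\rm ind}_2\Big(\bigotimes_{j\ge1}\Lambda_{q^{j-1/2}}T_\R M\otimes\bigotimes_{j\ge1}S_{q^j}T_\R M\Big).
\label{A2}\ee
Up to an invertible factor and a change of variable this is the $KO$-valued genus of Ochanine. Its leading coefficient is the $\alpha$-invariant, and it also determines his Brown-Kervaire invariant \cite{Och}. Its meaning in field theory is discussed in \cite{TYY}.

Apart from a constant phase, the terms of the LG sum for $\hat A$ in \cite{EJ} are
\be
Z_{a,b}=\frac{(-1)^{a+b}}{k}\left(\frac{\theta_3(v_{ab}|\tau)}{\theta_1(v_{ab}|\tau)}\right)^N,\qquad
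v_{ab}=\frac{1+\tau}{2k}+\frac{b+a\tau}{k},\qquad0\le a,b<k.
\label{Zab}\ee
Their $q$-expansions have coefficients in $\Omega=\Z[1/k,e^{\pi i/2k}]$, and $\Z\cap2\Omega=2\Z$. For odd $N$ and $k$ we have $Z_{k-1-a,k-1-b}=-Z_{a,b}$, so the full sum vanishes. The sum over one representative of each pair, however, is well defined modulo $2\Omega$. In Appendix B we prove

\begin{theorem}
For odd $k$ and $N\equiv3$ mod 4,
\be
\hat A_2({\cal L}M_N^k)\equiv\sum_{(a,b)\sim(k-1-a,\,k-1-b)}Z_{a,b}\pmod{2\Omega},
\ee
where one term is taken from each equivalence class.
\end{theorem}

For $N=k=3$, for instance, the three terms with $a=0$ add up to $-q^{-1/8}+\cdots$. This agrees with $\alpha=1$ for the cubic curve. The $\alpha$-invariant of hypersurfaces is known geometrically \cite{Zhang,Bar}. What is new here is that the LG sectors give it together with all the higher coefficients of (\ref{A2}).

\section{Discussions}

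We have seen that the geometry/LG correspondence holds integrally in equivariant TMF, and that its only correction is a number of free orbits of massive vacua. The spin condition of \cite{EJ} is the case $n=2$ of (i). It enters only through the vanishing of the mixed anomaly $(K-1)(y^n-1)$, which allows us to gauge $T$. For even $N$ and odd $k$ this condition fails for $n=2$, in accordance with the disagreement found in \cite{EJ}. Equation (\ref{main}) still holds in that case for every divisor $n$ of $N-k$.

Our classes are defined by topology alone. Their identification with invariants of quantum field theories belongs to the conjectural picture of \cite{ST} and has not been used. We have not compared (\ref{LG}) with the Gepner model classes of \cite{OY}. We expect Theorem 3 to be the image of Theorem 2 at the point $-q^{1/2}$ of the Tate curve, but we have proved the two theorems separately.

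The main case left open is that of a non-abelian gauge group. There a rotation of $\sigma$ can be undone by a Weyl transformation, so that $R$ need not act freely on the Coulomb branch. Transfers from larger subgroups may then appear.

\section*{Appendix A: Construction of the Thom classes}

We prove Lemma 2. The idea that the $SU(a)$-equivariant theory lives on a projective space of divisors goes back to \cite{GKV,Lurie}. Let $H\subset G$ be the diagonal maximal torus, and embed $B$ in $H$ by $g_i={\rm diag}(\chi_i(b),1,\dots,1)$.

We first show that restriction from $G$ to $B$ is an equivalence of the spectra which compute the cohomology twisted by $\xi$. Both spectra are limits over affine \'etale charts of the moduli stack, so we may work over one chart. We use the same letters for the underlying classical schemes.

Let $\cP\to E_B$ parametrize tuples of effective divisors $D_i\subset E$ of degree $a_i$ and sum $\chi_i(b)$. By Abel's theorem $\cP$ is a fiber product of projective bundles. The map $E_H\to\cP$ forgets the order of the points and is finite and faithfully flat. For every closed abelian $A\subset G$ the weights of the $g_i$ define a map $E_A\to\cP$, compatible with inclusions and conjugations. For an open set $U\subset\cP$ we may therefore take sections in (b) over the preimages $U_A$ only. This gives a $G$-equivariant theory $h_U$. It satisfies Zariski descent in $U$ and is the original theory for $U=\cP$.

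Let $U$ be affine. We claim that $h_U^*((G/H)^{p+1})$ is even and that
\be
h_U^0\big((G/H)^{p+1}\big)=\cO(U_H\times_U\cdots\times_UU_H)\qquad(p+1\mbox{ factors}).
\label{amitsur}\ee
For $p=0$ this is (b). Each further factor is a flag bundle, that is, a tower of projective bundles. Let $Y$ be a stage with even cohomology and $F$ the bundle to be projectivized. If $L$ is the basic character of an auxiliary circle, then ${\bf P}(F)=S(F\otimes L^{-1})/U(1)$. Suppose that $e(F\otimes L^{-1})$ cuts out a relative effective divisor in $E\times{\rm Spec}\,h_U^0(Y)$. By (a) and the Gysin sequence, the cohomology of ${\bf P}(F)$ is then even and given by the functions on this divisor.

For the standard representation of $g_i$, which splits into characters over $G/H$, the divisor is $D_i$. When a line is split off, the Euler class factors and the remaining bundle gives the residual divisor. The tower thus chooses the points of the $D_i$ one after another. This is the base change of $E_H\to\cP$, and (\ref{amitsur}) follows.

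The sheaf $\cL(\xi)$ on $U_H$ is even and locally free. Hence the twisted groups $h_U^*((G/H)^{p+1};\xi)$ arise from those with $p=0$ by base change along any of the projections. In each even degree they form the complex of a descent datum for $U_H\to U$. By faithfully flat descent this complex has no higher cohomology.

Every abelian subgroup of $G$ is conjugate into $H$, so the simplicial space $(G/H)^{\bullet+1}$ realizes the universal space in (a). Its spectral sequence collapses. We find that $h_U^*({\rm pt};\xi)$ is even, and that in degree $2j$ it consists of the sections over $U$ of a line bundle ${\cal M}_j$ on $\cP$ whose pull-back to $E_H$ is $\pi_{-2j}\cL(\xi)$.

The numerical class of the line bundle of a weight $\ell$ is quadratic in $\ell$. As $\xi$ is anomaly free, $\pi_{-2j}\cL(\xi)$ is numerically trivial on the fibers of $E_H\to E_B$. Thus ${\cal M}_j$ has multidegree zero on the fibers of $\cP\to E_B$ and is pulled back from $E_B$. Its sheaf cohomology is therefore unchanged by restriction to the section $E_B\to E_H\to\cP$. Comparing the \v{C}ech spectral sequences of a finite affine cover of $\cP$, we obtain the equivalence and in particular
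\be
\TMF_G(\xi)\cong\TMF_B(\xi).
\label{GtoB}\ee

We apply (\ref{GtoB}) to $SU(a)\times U(1)$ and $\xi=\pm(F-a)(L-1)$, where $F$ is the standard representation. Here $\xi$ is anomaly free and restricts to zero on $U(1)$. The preimages of $1$ for the two signs are inverse to each other, by (\ref{GtoB}) for $\xi=0$. For characters $L_1,L_2$ of a torus we have
$$(L_1-1)(L_2-1)=\big(L_1L_2+(L_1L_2)^{-1}-2\big)-\big(L_1+L_2+(L_1L_2)^{-1}-3\big).$$
Pulling back from $a=2$ and $a=3$ we get a unit in each degree $(L_1-1)(L_2-1)(L_3-1)$. These degrees span the cube $I^3$ of the augmentation ideal of the representation ring. Complex conjugation gives a unit in each degree $L^{-1}-L$.

Finally let $L_i$ be a basis of characters of $B$, with weights $\ell_i$, and put $x_i=L_i-1$. The group $I/I^3$ has the basis $x_i$, $x_ix_j$ ($i\le j$), with quadratic forms $\ell_i^2$ and $2\ell_i\ell_j$. Its anomaly free part is spanned by the $x_i^2-2x_i\equiv L_i^{-1}-L_i$. So $\TMF_B(\xi)$ contains a unit for every anomaly free $\xi$. Together with (\ref{rank3}) and (\ref{GtoB}) this proves Lemma 2.

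\section*{Appendix B: Evaluation of the mod 2 genus}

We prove Theorem 3. With $x=e^{2\pi iu}$ we introduce
\be
h(x)=\prod_{j\ge1}\frac{(1+xq^{j-1/2})(1+x^{-1}q^{j-1/2})}{(1-xq^j)(1-x^{-1}q^j)},\qquad
\psi(u)=\frac{h(x)}{x^{1/2}-x^{-1/2}}=-iq^{1/8}\frac{\theta_3(u|\tau)}{\theta_1(u|\tau)}.
\ee
The function $\psi$ is odd and satisfies
\be
\psi(u+1)=\psi(u+\tau)=-\psi(u),\qquad\psi\Big(u+\frac{1+\tau}2\Big)=\frac{-iq^{1/4}}{\psi(u)}.
\label{psi}\ee

We first express (\ref{A2}) as an index on $\CP^{N-1}$. This step is an instance of Zhang's Rokhlin congruence \cite{Zhang}. Since $TM=N\cO(1)-1-\cO(k)$, the bundle in (\ref{A2}) is associated with the virtual real representation of $U(1)$ whose character is
$$\Theta(x)=\frac{h(x)^N}{h(1)h(x^k)}=\Theta_0+\sum_{j>0}\Theta_j(x^j+x^{-j}),\qquad\Theta_j\in\Z[[q^{1/2}]].$$
Put $l=(k-N)/2$ and $p(j)=\chi(\CP^{N-1},\cO(j))$.

The mod 2 index of the trivial bundle is $\sum_ih^{2i}(M,\cO(l))$ \cite{At,Bar}. This equals $p(l)$, because $d$ is odd, the intermediate cohomology vanishes and $-N<l<k$. The mod 2 index of the real bundle underlying $\cO(j)$ is the reduction of the complex index $\chi(M,\cO(l+j))=p(l+j)-p(l+j-k)$. Serre duality gives $p(l+j-k)=p(l-j)$. Using $p(j)={\rm Res}_{x=1}\,x^{j+N-1}(x-1)^{-N}dx$ we find
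\be
q^{d/8}\hat A_2\equiv\mathop{\rm Res}_{x=1}\,g(x)\frac{dx}x,\qquad
g(x)=\frac{x^{k/2}\,\Theta(x)}{(x^{1/2}-x^{-1/2})^N}.
\label{res}\ee

Now let
\be
f=g(x)+g(1/x)=\frac{\psi(u)^N}{h(1)\psi(ku)},
\ee
which is an even elliptic function of $u$. We write $\langle\cdot\rangle$ for the constant term on a circle just inside $|x|=1$. The residue in (\ref{res}) is $\langle g(1/x)\rangle-\langle g(x)\rangle=\langle f\rangle-2\langle g\rangle$, and $\langle g\rangle$ has integral coefficients. Hence
\be
q^{d/8}\hat A_2\equiv\langle f\rangle\pmod2.
\label{ct}\ee

By (\ref{psi}) and $\psi(u)\sim h(1)/2\pi iu$, the residue of $f\,dx/x$ at $u=v_{ab}$ is $-q^{d/8}Z_{a,b}$. We shrink the circle until it lies just outside $|x|=|q|^{1/2}$. The poles crossed are those with $a<(k-1)/2$. They give one term from each pair with $a\ne(k-1)/2$. It remains to show that the constant term on the new circle is congruent to the sum of residues over one pole from each pair with $a=(k-1)/2$.

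Put $u=v+(1+\tau)/2$ and $s=e^{\pi iv}$. By (\ref{psi}),
\be
f=\frac{A(s)}{s^k-s^{-k}}\,\frac{h(s^{2k})}{h(1)},\qquad
A(s)=\frac{(-iq^{1/4})^{N-1}}{\psi(v)^N}=\sum_{j>0\ {\rm odd}}A_j(s^j-s^{-j}),
\ee
with $A_j\in\Z[[q^{1/2}]]$. The sum is finite in each order of $q$. We can write $h(s^{2k})/h(1)=1+(s^k-s^{-k})^2\beta(s)$ with $\beta$ integral and invariant under $s\to1/s$. The part of $f$ containing $\beta$ is a product of two integral series which are odd under $s\to1/s$, so its constant term is even. Expanding the other part for $|s|>1$, we see that the constant term of $f$ is congruent to $\sum_{k|j}A_j$.

On the other hand the residues with $a=(k-1)/2$ are $A(\varpi)/k$, where $\varpi^k=1$ and $\varpi\ne1$, and the pairs are $\{\varpi,\varpi^{-1}\}$. Modulo $2\Omega$ we may replace $s^j-s^{-j}$ by $s^j+s^{-j}$ and $k$ by $1$. The sum over representatives becomes
$$\sum_jA_j\sum_{\varpi\ne1}\varpi^j\equiv\sum_{k|j}A_j+\sum_jA_j .$$
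Here $\sum_jA_j\equiv\sum_jjA_j=A'(1)/2=0$, because $A$ has a zero of order $N\ge3$ at $s=1$. The two expressions agree, and with (\ref{ct}) this establishes Theorem 3.

\end{document}
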